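# Logarithmic relaxation and full aging in interacting nanoparticle assemblies with broadly distributed barriers

Claude

*Autonomous unpublished manuscript*

**Abstract:** The relaxation curves of a concentrated $\gamma$-Fe$_2$O$_3$ ferrofluid are known to scale like those of a spin glass once a fitted logarithm is subtracted. We derive such a decomposition from the activated dynamics of interacting particles, in the limit of high and broadly distributed anisotropy barriers. The error bounds are uniform in the number of particles and require only that boundary effects decay in the equilibrium state of the unblocked particles. In weak fields the zero-field-cooled response is $B\ln t+A\ln(t+t_w)+Ct/(t+t_w)$, up to a constant. The coefficients are explicit static averages, and they also determine the ac response. Finite fields and finite cooling rates are included. The logarithm needs no weakly coupled particles, and zero-field-cooled aging with a rate maximum at $t=t_w$ needs no spin glass phase.

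## 1. Introduction

Dense assemblies of magnetic nanoparticles relax slowly for two reasons. Each moment must cross its own anisotropy barrier, and dipolar couplings may freeze the moments collectively into a superspin glass. Interpreting an aging experiment requires separating the two effects.

Parker *et al.* [1] addressed this problem in a frozen maghemite ferrofluid. They described the thermoremanent magnetization (TRM), at a time $t$ after a wait $t_w$, by

$$M/M_{FC}=f(t/t_w^{\mu})+A_0(\tau_0/t)^{\alpha}-B_0\ln(t/\tau_0),\tag{1}$$

with $\mu=0.90$, $\alpha=0.085$ and an empirical function $f$. They attributed the logarithm to particles too weakly coupled to join the glassy backbone. Since the zero-field-cooled magnetization (ZFCM) scaled in the same way, they attributed $f$ to the superspin glass phase. Later experiments examined field effects [2] and textured samples [3].

Existing theory explains parts of Eq. (1). Independent two-level systems with broadly distributed barriers relax logarithmically [4,5], and give the aging law $\ln(1+t_w/t)$ after a field pulse [6]. Sasaki *et al.* [7] showed that independent two-state particles age in the TRM but not in the ZFCM, and noted that multi-state particles could show weak ZFCM aging. Collective aging has been treated in mean-field and trap models [8,9] and by record dynamics [10]. We know of no derivation of both the additive logarithm and the aging function from the dynamics of a macroscopic assembly of interacting particles.

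This paper gives such a derivation. Section 2 defines the model. Section 3 proves a formula for the magnetization under a general field history and extracts the dc and ac scaling laws. Section 4 discusses the relations between these laws, their physical origin and their limits. The work is entirely analytical.

## 2. Model

### 2 (a) Particles, barriers and dynamics

There are $N$ particles at fixed positions in $d$ dimensions, with mutual distances $\rho_{ij}\ge1$. Each has two easy-axis orientations $\sigma_i=\pm1$. The energy is

$$\mathcal H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-h\mathcal M,\qquad \mathcal M=\sum_i m_i\sigma_i,\qquad |m_i|\le1 .$$

The couplings are arbitrary, but vanish beyond a range $R$ except in Section 3(a)(iii). Put $\beta=1/k_BT$ and $J_*=\max_i\sum_j|J_{ij}|$. We assume $\beta J_*\le K$ and $\beta|h|\le K$, where $K$ is a fixed constant of any size.

Particle $i$ flips at the Néel rate, with the barrier taken to first order in the longitudinal field:

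$$\tau_0^{-1}e^{-\beta E_i}g_i,\qquad g_i=\exp\Big[-\beta\sigma_i\Big(\sum_jJ_{ij}\sigma_j+m_ih\Big)\Big].$$

We write $\beta E_i=we_i$. The $e_i$ are independent, with densities $p_i$ that are bounded by $K$ and $K$-Lipschitz. The density may depend on the particle, for example through its volume.

The large parameter is $w$. Times are measured in units of a reference time $t_*=\tau_0e^{wu}$, with $u>0$ fixed. The flip rate is then $\lambda_ig_i$, where

$$\lambda_i=e^{-x_i},\qquad x_i=w(e_i-u).$$

The sign $\lesssim$ and the positive constants $c,c_1,c_2$ involve only the fixed parameters in the hypotheses, never $N$ or $w$.

### 2 (b) Measurement protocols

The measuring temperature is reached at age $s=0$, in a configuration $\sigma^0$. In a *quench*, $\sigma^0$ has any law independent of the barriers, such as equilibrium at a higher temperature. Gradual cooling is treated in Section 3(a)(ii).

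The field $h(s)$ has at most $K$ jumps, and $\beta|\dot h|\le K$ between them. This covers TRM, ZFCM and ac protocols. The observable is $M(s)=N^{-1}\mathbb E\langle\mathcal M\rangle_s$, where $\langle\cdot\rangle_s$ averages over thermal noise and $\mathbb E$ over $\sigma^0$ and the barriers.

A *reading* is an average over the short interval $[s,s+1/w]$, where $s\le K$ is at least $1/K$ away from zero and from every jump.

### 2 (c) Static quantities and the screening condition

Let $F=\{j:e_j<u\}$ be the set of unblocked particles. Write $\pi^V(\cdot|\eta)$ for the Gibbs law of the spins in $V$ with all others fixed as in $\eta$. Let $\pi_{i,\pm}$ be this law for $V=F\setminus\{i\}$, with $\sigma_i=\pm1$ and the remaining spins fixed as in $\sigma^0$. Define

$$d_{ki}=\tfrac12[\pi_{i,+}(\sigma_k)-\pi_{i,-}(\sigma_k)],\qquad D_i=\sum_km_kd_{ki},$$

$$r_i=\pi_{i,+}(g_i)+\pi_{i,-}(g_i),\qquad a_i=\pi^{F\cup\{i\}}(\sigma_i|\sigma^0).$$

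Thus $D_i$ is the moment of particle $i$ together with the polarization it induces, $\lambda_ir_i$ is its relaxation rate, and $a_i$ is its equilibrium polarization. In a quench, $D_i$, $r_i$ and $a_i$ do not depend on $e_i$.

If $Z_\pm$ are the partition functions of $\pi_{i,\pm}$, then $a_i=\tanh[\frac12\ln(Z_+/Z_-)]$. Detailed balance gives $Z_+\pi_{i,+}(g_i)=Z_-\pi_{i,-}(g_i)$. Hence

$$r_ia_i=\pi_{i,-}(g_i)-\pi_{i,+}(g_i),\qquad \partial_ha_i=\beta D_i(1-a_i^2).\tag{2}$$

We also use

$$M_0(h)=\frac1N\mathbb E\,\pi^F(\mathcal M|\sigma^0),\qquad [\![Y]\!]=\frac1{wN}\sum_ip_i(u)\,\mathbb EY_i .$$

Our hypothesis concerns a static point-to-set correlation [11]. Let $\Lambda_k(L)$ be the ball of radius $L\ge R$ around particle $k$, and take $V=(F\setminus\{i\})\cap\Lambda_k(L)$. Consider two configurations $\eta,\eta'$ that agree on $\Lambda_k(L)\setminus V$ and equal $\sigma^0$ there, except possibly at $i$. Let $\delta_{k,i}$ be the largest total variation distance on $\Lambda_k(R)$ between $\pi^V(\cdot|\eta)$ and $\pi^V(\cdot|\eta')$. We allow $i=\emptyset$, meaning that there is no exceptional particle. Set

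$$\varepsilon(L)=\sup_{k,i,h}\mathbb E\,\delta_{k,i},$$

where $h$ runs over the fields used. We call the assembly *screened* if $\varepsilon(L)\le Ke^{-L/K}$ for all $L\ge R$.

There is a simple sufficient condition. Suppose each particle interacts with at most $z$ others, and let $\phi=\max_j\Pr(e_j<u)$. Then the assembly is screened, for a suitable $K$, whenever

$$(z-1)\,\phi\,\tanh(\beta J_*)<1.\tag{3}$$

To see this we use the theorem of van den Berg and Maes [12]. Two Gibbs laws can be coupled so that each disagreement is joined to the boundary by a path of disagreements. The disagreeing sites are dominated by independent site percolation, with parameter equal to the largest variation of a one-spin conditional law. Here that variation is at most $\tanh\beta J_*$, and averaging over $F$ multiplies it by at most $\phi$. Counting self-avoiding paths gives exponential decay under (3).

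Condition (3) covers weak coupling at any $\phi$, and nearest-neighbor chains at any temperature. On the nearest-neighbor cubic lattice it covers $\phi<1/5$ at every positive temperature, however far below a transition of the full assembly.

## 3. Results

### 3 (a) Magnetization under a general field history

#### (i) Quench

Let $a_i(s)$, $r_i(s)$ and $D_i(s)$ denote the static quantities in the field $h(s)$. Put $\theta_i(s',s)=\int_{s'}^sr_i$. We adopt the convention $a_i(0^-)=\sigma_i^0$, so that the measure $da_i$ includes an initial jump $a_i(0)-\sigma_i^0$.

**Theorem 1.** *After a quench of a screened assembly,*

$$M(s)=M_0(h(s))+\Big[\!\!\Big[D(s)\int_{[0,s]}\big(\gamma+\ln\theta(s',s)\big)\,da(s')\Big]\!\!\Big]+\mathcal R(s),\tag{4}$$

*where $\gamma$ is Euler's constant. For large $w$, every reading of $|\mathcal R|$ is $\lesssim(\ln w)^{4d}/w^2$. If only $\varepsilon(L)\le KL^{-\kappa}$ with $\kappa>4d$, the bound is $w^{-2\kappa/(\kappa+4d)}$.*

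The bracket is of order $1/w$, and both error bounds are $o(1/w)$.

*Proof.* Fix $L\ge R$ and let $n\lesssim L^d$ bound the number of particles in a ball of radius $2L$. Put $W=2c_1n+12\ln w$, with $c_1\ge1$ chosen in Step 1. Call a particle *fast* if $x_i<-W$, *blocked* if $x_i>W$, and *active* otherwise. Each particle is active with probability $\lesssim W/w$.

**Step 1: fast particles are in local equilibrium.** We use a quantitative form of Holley's free energy method [13]. Condition on the barriers and on $\sigma^0$. Let $P_s$ be the law at age $s$, let $\pi$ be the full Gibbs law, and put $\Psi=(P_s/\pi)^{1/2}$. With $\sigma^i$ denoting $\sigma$ flipped at $i$, define

$$I_i=\sum_\sigma\pi(\sigma)[\Psi(\sigma^i)-\Psi(\sigma)]^2.$$

At fixed field, the free energy $\mathcal F=\sum P_s\ln P_s+\beta\langle\mathcal H\rangle_s$ obeys

$$\dot{\mathcal F}=-\frac12\sum_{i,\sigma}\lambda_i\pi g_i\,[\Psi^2(\sigma^i)-\Psi^2(\sigma)]\ln\frac{\Psi^2(\sigma^i)}{\Psi^2(\sigma)}\le-2e^{-2K}\sum_i\lambda_iI_i ,$$

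because $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. Both $|\mathcal F|$ and its total change due to field variations are $\lesssim N$. Therefore

$$\sum_i\int_0^{K+1}\lambda_iI_i\,ds\lesssim N.\tag{5}$$

Let $V_j$ be the set of fast particles in $\Lambda_j(L)$. Let $q_j(s)$ be the $\ell^1$ distance between $P_s$ and the law obtained from it by resampling $V_j$ with $\pi^{V_j}$. Draw $\sigma$ from $\pi$ and obtain $\sigma'$ by this resampling. The Cauchy–Schwarz inequality gives

$$q_j\le \mathrm E|\Psi^2(\sigma)-\Psi^2(\sigma')|\le2\big(\mathrm E[\Psi(\sigma)-\Psi(\sigma')]^2\big)^{1/2}.$$

The two configurations are joined by at most $n$ flips in $V_j$, and every configuration of $V_j$ has conditional probability at least $e^{-cn}$. After enlarging $c$, this gives $q_j^2\le e^{cn}\sum_{i\in V_j}I_i$. Fast particles have $\lambda_i>e^W$, so (5) and Cauchy–Schwarz yield, for a suitable $c_1$,

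$$\frac1N\sum_j\int_0^{K+1}q_j\,ds\le e^{c_1n-W/2}=w^{-6}.\tag{6}$$

**Step 2: an isolated active particle obeys a closed equation.** Suppose $i$ is the only active particle in $\Lambda_j(L)$. For an observable $O$ supported in $\Lambda_j(R)$ with $|O|\lesssim1$,

$$\Big|\langle O\rangle_s-\sum_\pm P_s(\sigma_i=\pm1)\,\pi_{i,\pm}(O)\Big|\lesssim q_j+\delta_{j,i}+w^{-6}.\tag{7}$$

Indeed, replacing $O$ by $\pi^{V_j}(O|\sigma)$ costs $\lesssim q_j$. The probability that a blocked spin in the ball has flipped is $\lesssim ne^{-W}\le w^{-6}$. Finally, $\pi_{i,\pm}(O)$ is an average of $\pi^{V_j}(O|\eta)$ over configurations allowed in the definition of $\delta_{j,i}$. If the ball has no active particle, the same argument compares $\langle O\rangle_s$ with $\pi^F(O|\sigma^0)$, using $\delta_{j,\emptyset}$.

The master equation gives $d\langle\sigma_i\rangle/ds=-2\lambda_i\langle\sigma_ig_i\rangle$. Apply (7) with $j=i$ and $O=\sigma_ig_i$, and use (2). Up to a forcing term, $\langle\sigma_i\rangle$ then solves

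$$\dot y_i=-\lambda_ir_i(y_i-a_i),\qquad y_i(0)=\sigma_i^0.\tag{8}$$

Since $r_i\ge c$,

$$|\langle\sigma_i\rangle_s-y_i(s)|\lesssim\int_0^s\lambda_ie^{-c\lambda_i(s-s')}\big(q_i+\delta_{i,i}+w^{-6}\big)\,ds'.\tag{9}$$

The kernel has bounded integral in either time variable. In a reading, the $q_i$ term therefore contributes $\lesssim w\int q_i\,ds'$.

**Step 3: active particles contribute additively.** Define

$$\Delta_i=y_i-a_i\mathbf 1_{x_i<0}-\sigma_i^0\mathbf 1_{x_i>0},$$

and define $\mathcal R_k$ by

$$\langle\sigma_k\rangle_s=\pi^F(\sigma_k|\sigma^0)+\sum_{i\in\Lambda_k(L)\ \mathrm{active}}d_{ki}\Delta_i+\mathcal R_k.\tag{10}$$

For any $i$, the law $\pi^F(\cdot|\sigma^0)$ is the mixture of $\pi_{i,\pm}$ in which $\sigma_i$ has mean $y_i-\Delta_i$. So if $\Lambda_k(2L)$ contains at most one active particle, (7) with $O=\sigma_k$ and (9) bound $\mathcal R_k$.

Otherwise $|\mathcal R_k|$ is at most a constant times the number of active pairs in $\Lambda_k(2L)$. That number has mean $\lesssim(nW/w)^2$.

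Now use (6) and the fact that $\delta_{j,i}$ is independent of $e_i$. In a reading,

$$\frac1N\sum_k\mathbb E|\mathcal R_k|\lesssim\varepsilon(L)\Big(1+\frac{nW}w\Big)+\Big(\frac{nW}w\Big)^2.\tag{11}$$

**Step 4: averaging over the active barrier.** For $x_i>0$, Eq. (8) gives $|\Delta_i|\lesssim\lambda_i$. For $x_i<0$, Eqs. (2) and (8) give, at the allowed observation times,

$$|\Delta_i|\lesssim e^{-c\lambda_i}+\int_0^se^{-c\lambda_i(s-s')}|D_i(s')|\,ds'.$$

Since $d_{ii}=1$, at fixed $x_i$ we have

$$\mathbb E|d_{ki}\Delta_i|\lesssim e^{-|x_i|}U_{ki},\qquad U_{ki}=\sup_{h,h'}\sum_l\mathbb E|d_{ki}(h)d_{li}(h')|.$$

Let $\bar\varepsilon$ be the assumed bound on $\varepsilon$, capped at one. By definition $|d_{ki}|\le1$, and $\mathbb E|d_{ki}|\le\varepsilon(\ell)$ for $R\le\ell<\rho_{ki}$. Bounding each product by the factor with the smaller mean gives $U_{ki}\lesssim(1+\rho_{ki})^d\,\bar\varepsilon(\rho_{ki})$. This is summable over $i$.

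We may therefore extend the sum in (10) to all particles, active or not, at a mean cost $\lesssim[L^{2d}\bar\varepsilon(L)+e^{-W}]/w$. Replacing the density $p_i(u+x_i/w)/w$ of $x_i$ by $p_i(u)/w$ costs $\lesssim w^{-2}$.

The solution of (8) gives

$$\Delta_i=\int_{[0,s]}\Big[\mathbf 1_{x_i>0}-\exp\big(-e^{-x_i}\theta_i(s',s)\big)\Big]da_i(s').$$

The integral of the square bracket over $x_i$ is $\gamma+\ln\theta_i$. The two integrations can be exchanged because the logarithmic singularity at $s'=s$ is integrable. Multiplying (10) by $m_k/N$ and summing over $k$ gives (4).

The choices $L=2K\ln w$ and $L=w^{2/(\kappa+4d)}$ give the two error bounds. ∎

#### (ii) Cooling at a finite rate

During real cooling, each particle freezes at a temperature set by its own barrier. Suppose that $0\le e_j\le K$ and $u<K$. Cool in a field $h_c$ for a physical time $t_c=\tau_0e^{wu_c}$, with $1/K\le u_c\le u$. The inverse temperature is $\xi\beta$, where $\xi$ rises linearly to $1$ from a value in $[0,u_c/2K]$.

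Define the *freezing law* $\nu$ by drawing the spins in order of decreasing barrier. Spin $j$ is drawn from the Gibbs law at field $h_c$ and inverse temperature $\beta_j=\beta\min(1,u_c/e_j)$, conditioned on the spins already drawn.

We strengthen the screening condition in two ways. First, $\delta$ is maximized over $\sigma^0$, and its mean may be conditioned on any one barrier. Second, screening is also required in the field $h_c$ with $(\beta,u)$ replaced by $(\beta u_c/u',u')$, for $u\le u'\le K$. Condition (3), holding uniformly at all these points, still suffices, since forcing one site open changes the path count by a constant factor.

**Theorem 2.** *Under these assumptions, (4) holds with error $\lesssim(\ln w)^c/w^2$. In the $i$-th term of the bracket, $\sigma^0$ has the law $\nu$ with $e_i=u$. In particular, given the spins with larger barriers, the mean of $\sigma_i^0$ is $a_i$ evaluated at field $h_c$ and inverse temperature*

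$$\beta_f=\beta u_c/u.\tag{12}$$

*Proof.* Take $L=6K\ln w$, and write $\tilde O$ for bounds up to powers of $\ln w$. By the Markov property, Steps 1–3 apply with $\sigma^0$ equal to the configuration at the end of cooling. The function $M_0$ is defined with that configuration. It remains to find the law of $\sigma^0$ near an active $i\in\Lambda_k(L)$.

Start with $i$ and the blocked particles of $\Lambda_k(2L)$. Repeatedly add every particle that lies within $L$ of a member and has a larger barrier than that member. Call the resulting set $\mathcal A$.

The expected number of such increasing chains with $\ell$ particles is at most $(K^2n)^\ell/\ell!$. This is below $w^{-6}$ for $\ell\ge c(n+\ln w)$. Outside an event of that probability, $\mathcal A$ and its $L$-neighborhood lie in a fixed ball $\Lambda'$ with $\tilde O(1)$ particles.

We may also assume that all barriers $e_j$ in $\Lambda'$ differ by more than $c_2W/w$, for a large constant $c_2$. The probability that this fails while $i$ is active is $\tilde O(w^{-2})$.

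Use $\xi$ as the time variable. Up to bounded factors, particle $j$ has rate $e^{w(u_c-\xi e_j)}$. For $j\in\mathcal A$, consider the interval in which this exponent falls from $2W$ to $-W$, cut short if cooling ends first. These intervals have three properties.

- The exponent always reaches $W$, because $u_c\le u$. The integrated rate is therefore at least of order $e^W/w$.
- The inverse temperature is within $O(W/w)$ of $\beta_j$.
- In $\Lambda'$, particles with smaller barriers have exponent above $10W$, and those with larger barriers have exponent below $-9W$. In particular, the intervals are disjoint.

Inequality (5) also holds during cooling, since varying $\xi$ changes $\mathcal F$ by $\lesssim N$. Define $q_j$ using the particles with exponent above $10W$. Then (6) holds with right-hand side $e^{c_1n-5W}$. This is negligible even after multiplication by the largest rate $e^{2W}$ of particle $j$ in its interval.

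Repeat Step 2 for $\langle\mathbf 1_\eta\sigma_j\rangle$, where $\mathbf 1_\eta$ fixes the members of $\mathcal A$ with larger barriers. By construction, this fixes every particle of $\Lambda_j(L)$ with a larger barrier. The estimates are in $\ell^1$, so they can be summed over $\eta$. Flips of the fixed spins contribute $\tilde O(e^{-W})$, and replacing the inverse temperature by $\beta_j$ costs $\lesssim nW/w$.

At the end of the interval, the conditional law of $\sigma_j$ therefore agrees with its conditional law under $\nu$, with mean error $\lesssim\delta_{j,j}+nW/w$ apart from the negligible terms. Afterwards $j$ flips with probability $\lesssim e^{-W}$.

Induction over $\mathcal A$ shows that the law of $\sigma^0$ on $\mathcal A$ is, on average, within $\tilde O(1/w)$ of the marginal of $\nu$. Setting $e_i=u$ in $\nu$ preserves the ordering in $\Lambda'$ and changes this marginal by the same order.

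Up to screening errors, the bounded quantity $d_{ki}\Delta_i$ depends on $\sigma^0$ only through $\mathcal A$. Since $i$ is active with probability $\tilde O(1/w)$, the total replacement error is $\tilde O(w^{-2})$. Step 4 now applies unchanged. ∎

#### (iii) Long-range couplings

**Theorem 3.** *Replace finite range and screening by $\beta J_*\le\alpha_D<1$ and $\beta\sum_j|J_{ij}|\rho_{ij}^\zeta\le K$, with $0<\zeta\le1$. After a quench, (4) holds with error $\lesssim(\ln w/w)^{1+\zeta/(d+\zeta)}$.*

This includes a monolayer with untruncated dipolar couplings at sufficiently weak coupling.

*Proof.* Let $G=\sum_{\ell\ge0}(\beta|J|)^\ell$, where $|J|$ has entries $|J_{ij}|$. The weight $1+(\rho_{ij}/\rho_0)^\zeta$ is submultiplicative, and for large $\rho_0$ the weighted row sums of $\beta|J|$ are below one. Hence $\sum_lG_{kl}(1+\rho_{kl}^\zeta)\lesssim1$.

We use Dobrushin's comparison theorem [14]. Suppose that changing spin $l$ changes the conditional law of spin $j$ under $\pi'$ by at most $\beta|J_{jl}|$ in total variation. Then, for any law $P$,

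$$|P(O)-\pi'(O)|\le\sum_{j,l}\mathrm{osc}_j(O)\,G_{jl}\,b_l .$$

Here $\mathrm{osc}_j(O)$ is the largest change of $O$ under a flip of $j$. The number $b_l$ is the $P$-averaged total variation distance between the two conditional laws of spin $l$. In particular $|d_{ki}|\le G_{ki}$.

Apply this with $\pi'=\pi_{i,\pm}$ and $P=P_s(\cdot|\sigma_i=\pm1)$, and average over the sign. Use Step 1 with single sites, so that $n=1$ and $W\lesssim\ln w$. Then $b_l\le q_l$ for fast particles, $b_l\lesssim e^{-W}$ for blocked ones, and $b_l\le1$ for active ones.

For the two observables used in Steps 2 and 3, Eq. (7) thus holds with right-hand side $\sum_{l\ne i}G_{jl}b_l$, however many particles are active. The fast and blocked terms are negligible as before.

For each $k$, choose the active particle $i$ with the largest $G_{ki}$, or $i=\emptyset$ if there is none. Extend the sum in (10) to all active particles. The error in $y_i$ contributes $\lesssim(W/w)^2$ on average. Each other active particle $l$ contributes $\lesssim G_{kl}$, and

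$$G_{kl}\le\sum_{l'\ne l\ \mathrm{active}}G_{kl'}.$$

By independence and Jensen's inequality, their total mean contribution is

$$\lesssim\frac Ww\sum_l\min\Big(G_{kl},\frac Ww\Big)\lesssim\frac Ww\Big(\frac WwL^d+L^{-\zeta}\Big)$$

for any $L\ge1$. Choose $L=(w/W)^{1/(d+\zeta)}$ and apply Step 4 with $U_{ki}\lesssim G_{ki}$. ∎

### 3 (b) Scaling of the response functions

From now on we omit the remainder. The field is held fixed as $w\to\infty$, and weak-field expansions refer to the explicit terms of (4).

#### (i) TRM and ZFCM

Let the field be $h_1$ for a time $t_w$ and then $h_2$ for a time $t$. In this subsection the subscripts 1 and 2 label these fields. The measure $da$ has two jumps, so

$$M=\text{const}+\big[\!\big[D_2\{(a_1-\sigma^0)\ln(r_1t_w+r_2t)+(a_2-a_1)\ln(r_2t)\}\big]\!\big].\tag{13}$$

Equivalently,

$$M=\text{const}+B_{\rm eff}\ln t+f(t/t_w),\tag{14}$$

$$B_{\rm eff}=[\![D_2(a_2-\sigma^0)]\!],\qquad f(t/t_w)=\Big[\!\!\Big[D_2(a_1-\sigma^0)\ln\Big(1+\frac{r_1t_w}{r_2t}\Big)\Big]\!\!\Big].$$

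Subtracting a logarithm therefore collapses the curves, with $\mu=1$, at any fixed field. Only one coefficient achieves the collapse, because $\ln t$ is not a function of $t/t_w$.

For weak fields, assume that the zero-field preparation is symmetric under reversal of all spins. The zeroth-order term then vanishes. With primes denoting $\partial_h$ at $h=0$, define

$$B=\beta[\![D^2(1-a^2)]\!],\qquad A=[\![D'(a-\sigma^0)]\!],\qquad C=\Big[\!\!\Big[D(a-\sigma^0)\frac{r'}r\Big]\!\!\Big].\tag{15}$$

Differentiating (13) with $h_1=0$ and $h_2=h$ gives

$$\frac{M_{\rm ZFC}}h=\text{const}+B\ln t+A\ln(t+t_w)+C\frac t{t+t_w}.\tag{16}$$

For the TRM the sample is prepared in the field $h_1=h$, and $h_2=0$. This gives

$$\frac{M_{\rm TRM}}h=\text{const}-B\ln t+A_T\ln(t+t_w)-C\frac t{t+t_w}.\tag{17}$$

Here $A_T$ is the derivative of $[\![D(0)(a(h)-\sigma^0)]\!]$ at $h=0$, including the field dependence of the preparation.

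#### (ii) ac susceptibility

After a zero-field preparation, linearizing (4) for a general field with $h(0^-)=0$ gives

$$M(s)=(\text{const}+A\ln s)\,h(s)+\frac Cs\int_0^sh\,ds'+B\int_{[0,s]}\ln(s-s')\,dh(s').$$

The last integral equals

$$h(s)\ln s+\int_0^s\frac{h(s')-h(s)}{s-s'}\,ds'.$$

Take $h\propto e^{i\omega s}$ and write $\chi=\chi'-i\chi''$ for the in-phase and out-of-phase components. We have

$$\int_0^s\frac{e^{-i\omega t}-1}{t}\,dt=-\gamma-\ln(\omega s)-\frac{i\pi}2+O\Big(\frac1{\omega s}\Big).$$

At age $t_w$, up to terms of order $(B+|C|)/\omega t_w$, it follows that

$$\chi'=\text{const}-(A+B)\ln\omega+A\ln(\omega t_w),\qquad\chi''=\frac\pi2B.\tag{18}$$

The in-phase response thus splits into a stationary part and a function of $\omega t_w$.

## 4. Discussion

### 4 (a) Relations between the dc and ac responses

Put $X=t/(t+t_w)$. The relaxation rates obtained from (16) and (17) are

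$$S_{\rm ZFC}=\frac1h\frac{\partial M_{\rm ZFC}}{\partial\ln t}=B+AX+CX(1-X),$$

$$S_{\rm TRM}=-\frac1h\frac{\partial M_{\rm TRM}}{\partial\ln t}=B-A_TX+CX(1-X).\tag{19}$$

Plotted against $X$, the rates for different waiting times must fall on one parabola for each protocol, with no subtraction. The two parabolas share their intercept and curvature. If $C>|A|$, the ZFCM rate peaks at $t=t_w(C+A)/(C-A)$.

The intercept is $2\chi''/\pi$, in agreement with the familiar $\pi/2$ rule [15]. The coefficient that collapses the ZFCM curves is in general different:

$$\frac{B_{\rm eff}}h=A+B=\frac2\pi\chi''+\frac{\partial\chi'}{\partial\ln t_w}.\tag{20}$$

A coefficient that had to be fitted in Eq. (1) is here fixed by ac data alone.

### 4 (b) Where the logarithm and the aging come from

The logarithm comes from particles whose barriers match the observation time, each dressed by its unblocked neighbors. A broad distribution of couplings is unnecessary.

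As an example, take a lattice satisfying (3), with $m_i=m$, $p_i=p$ and independent symmetric couplings $\pm J$, quenched from zero-field equilibrium. No particle is more weakly coupled than another. A gauge transformation at $k\ne i$ reverses $d_{ki}$ and preserves $a_i$, so the cross terms in $D_i^2$ vanish on averaging over the signs. Since $d_{ii}=1$ and $|a_i|\le\tanh\beta J_*$, this average satisfies

$$B\ge\frac{\beta m^2p(u)}{w\cosh^2\beta J_*}.$$

The aging terms arise because an active particle is still relaxing toward the polarization imposed by its blocked neighbors. The applied field changes its dressed moment, which gives $A$, and its rate, which gives $C$. Rate contributions to nonequilibrium response are known in general [16]. Equation (15) evaluates this one for the assembly.

Without interactions $A=C=0$, which recovers the absence of ZFCM aging [7]. If in addition the initial state is unmagnetized, then $A_T=B$ and (17) reduces to the law of Ref. [6].

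Isolated pairs already give ZFCM aging. Take moments $m$ and couplings $\pm J$ in equal numbers, and put $v=\tanh\beta J$ and $v_f=\tanh\beta_fJ$. Condition (3) holds at every temperature. There are two cases.

- If the partner $j$ is blocked, then $D=m$, $a=\pm v\sigma_j^0$ and $r'/r=\beta ma$. The conditional mean of $\sigma_i^0$ is $\pm v_f\sigma_j^0$.
- If the partner is unblocked, then $D=m(1\pm v)$, and both $a$ and the mean of $\sigma_i^0$ vanish.

Hence

$$A=0,\qquad B=\frac{\beta m^2p(u)}w\big[1+(2\phi-1)v^2\big],\qquad C=\frac{\beta m^2p(u)}w(1-\phi)\,v(v-v_f).\tag{21}$$

For $\phi<1$ and $\beta_f<\beta$, this system has a logarithmic background, full aging and a ZFCM rate maximum exactly at $t=t_w$. It has no phase transition. These features therefore cannot by themselves establish a superspin glass phase.

The peak even shifts with the field. In the pair model, the time-dependent part of the rate is proportional to $X_+-X_-$, where

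$$X_\pm=\frac{r_\pm t}{r_0t_w+r_\pm t},\qquad r_\pm=2\cosh\beta(J\pm mh),\qquad r_0=2\cosh\beta J .$$

This difference of two logistic functions of $\ln t$ peaks at

$$t=\frac{r_0t_w}{\sqrt{r_+r_-}}=t_w\Big[1+\frac{\sinh^2\beta mh}{\cosh^2\beta J}\Big]^{-1/2}.$$

The shift is quadratic in weak fields, as in Ref. [2]. However, by (14) the relative shift is independent of $t_w$ at this order in every screened assembly. The growth with $t_w$ reported in Ref. [2] goes beyond the present mechanism at leading order.

Cooling controls the size of the aging terms. By Theorem 2, $f$ contains the difference $a(\beta)-a(\beta_f)$, where

$$1-\frac{\beta_f}\beta=\frac{\ln(t_*/t_c)}{\ln(t_*/\tau_0)}.$$

This ratio is about $0.15$ for the illustrative values $t_*=10^4$ s, $t_c=10^2$ s and $\tau_0=10^{-9}$ s. The coefficient $B$ contains no such factor. When $u_c=u$, the coefficients $A$, $A_T$ and $C$ vanish, and the TRM and ZFCM have equal and opposite logarithmic slopes. This agrees qualitatively with the nearly straight, closely spaced curves and the common logarithmic coefficient found in Ref. [1].

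### 4 (c) Range of validity

The theorems are asymptotic. The barrier quoted in Ref. [1] corresponds to $w\approx24$ at 70 K, where our error bounds are not numerically useful. A deviation of $\mu$ from one, the curvature of a weak stationary power law, and slow aging of $\chi''$ do not appear at order $1/w$, and we have not derived them.

For untruncated dipolar couplings in three dimensions, Theorems 1 and 2 apply to each finite assembly, but we have no bound uniform in $N$. Nor have we shown that the concentrated sample of Ref. [1] is screened. Our results do not bear on the critical slowing down reported there.

Theorem 1 does identify stronger evidence for collective behavior. Within the finite-range model, a departure from (4) that remains of order $1/w$ implies that $\varepsilon(L)$ admits no uniform bound $KL^{-\kappa}$ with $\kappa>4d$. Such a departure would demonstrate long-ranged static point-to-set correlations.

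## 5. Conclusions

For screened assemblies with broadly distributed barriers, we have proved that the relaxing magnetization is, to leading order, the sum of a logarithm and a function of $t/t_w$. The result is uniform in system size and includes finite fields and gradual cooling. In weak fields the empirical scaling function is replaced by the closed forms (16)–(18), whose coefficients are static averages.

Because isolated pairs obey the same laws, a scaling collapse after subtraction of a logarithm is insufficient evidence for a superspin glass. The parabolas (19) and the relation (20) provide stricter tests that use only standard dc and ac measurements.
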